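\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def \Z{{\mathbb Z}}
\def \C{{\mathbb C}}
\def \p{{\mathbb P}}
\def \cO{{\cal O}}
\def \cL{{\cal L}}
\def \tV{\widetilde V_5}

\begin{document}
\title{Fano coverings of Fano threefolds\\ of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The smooth complex Fano threefolds of Picard number one are known since the
work of Iskovskih (see \cite{IP}). Besides $\p^3$ and the quadric, there are
the threefolds $V_d$ of index two and degree $d=1,\dots,5$, and those of index
one and genus $g=2,\dots,10,12$. The study of morphisms between them began with
Peternell's question whether the index can drop under such a morphism. It was
carried out by Amerik \cite{A1}, Schuhmann \cite{S}, and Iliev and Schuhmann
\cite{IS}.

The double covering of $V_d$ branched along a smooth anticanonical divisor is a
Fano threefold of index one. Amerik \cite{A2} asked whether all morphisms from
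index one to index two arise in this way. She proved this when the ample
generators of both Picard groups are very ample; the hardest case, and her main
theorem, is that of the target $V_5$. The papers \cite{HM}, \cite{SZ}, \cite{KT}
bound the degree of morphisms in much greater generality, but do not classify them.

In this paper we answer Amerik's question, and then remove all conditions on the
Fano threefold at the source, including the one on its Picard number. Exactly one
new morphism appears. Three lines pass through a general point of $V_5$, and
ordering them defines a Galois covering $\tV\to V_5$ with group $S_3$. The
threefold $\tV$ is smooth and Fano, of degree 30 and Picard number three. (In
Mukai's description \cite{Mu} of $V_5$ by the polar triangles of a conic, it
parametrizes the ordered triangles.) Our main result is as follows.

\medskip

{\bf Theorem} {\it Let $X$ be any smooth complex Fano threefold, and let $Y$ be
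a smooth Fano threefold of Picard number one, other than $\p^3$ and the quadric.
Let $f:X\to Y$ be a finite morphism which is not an isomorphism. Then $Y$ has
index two, and one of the following holds:

(i) $f$ is a double covering branched along a smooth anticanonical divisor;

(ii) $Y=V_5$, $X\cong\tV$, and $f$ is the covering of degree six defined above.}

\medskip

Both cases occur. If $X$ has Picard number one, every non-constant morphism is
finite and (ii) is impossible. So every non-constant morphism from index one to
index two is a double covering, with no hypothesis of very ampleness. In the last
section we extend (i) to general complete intersections of index two and dimension
at least seven, and explain why the quadric is left out.

The idea of comparing the ramification divisor with the surface covered by
non-free lines comes from \cite{S} and \cite{A1} (see also \cite{A3}). From
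\cite{A2} we take a connectedness theorem, and the idea of pulling back the family
of lines on $V_5$ to a covering of the simply connected $X$. Targets of small
degree are treated with the inequality of \cite{ARV}.

\bigskip

{\bf 1. Preliminaries: inverse images of lines}

\medskip

Throughout, $f:X\to Y$ is a finite surjective morphism of Fano manifolds, with
degree $\delta$ and ramification divisor $R$, and $A=-K_X$. Fano manifolds are
simply connected, so $R\neq0$ if $\delta>1$. When $Y$ has Picard number one, $H$
is the ample generator of $Pic(Y)$, $d=H^{\dim Y}$ and $L=f^*H$.

We use two facts from the tables of Fano threefolds (\cite{IP}, Chapter 12).
First, $A^3$ is even, and equals 2 only for the sextic double solid. Second, the
threefolds of Picard number one, index one and genus 2 or 3 have $b_3=104$, $60$
and $\chi_{top}=-100$, $-56$, whereas all the others have $b_3\leq44$ and
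$\chi_{top}\geq-38$. Recall also that $b_3(X)\geq b_3(Y)$.

\medskip

{\bf Lemma 1.1} {\it Let $l\subset Y$ be a smooth rational curve with
$-K_Y\cdot l\leq2$, and let $Z$ be a connected component of the scheme
$f^{-1}(l)$. If $f$ is \'etale at some point of $Z$, then $Z$ is reduced. If
moreover $-K_Y\cdot l=1$, then $f$ is \'etale at every point of $Z$.}

\medskip

{\it Proof:} The curve $Z$ is a local complete intersection, and
$\omega_Z=K_X|_Z\otimes f^*\det N_{l,Y}$ has negative degree on each component.
Take the union of the components along which $Z$ is generically reduced, and let
$W$ be a connected component of this union, with its reduced structure. If $W$ is
the whole support of $Z$, then $Z$ is reduced, being Cohen--Macaulay.

Otherwise, let $Z'$ be the scheme-theoretic closure of $Z\setminus W$, and let
$\lambda>0$ be the length of $W\cap Z'$. The ideals of $W$ and $Z'$ in $\cO_Z$
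annihilate each other and have zero intersection. By duality,
$$\omega_W\cong I_{W\cap Z',W}\otimes\omega_Z,\qquad
\omega_{Z'}\cong I_{W\cap Z',Z'}\otimes\omega_Z.$$
The first formula gives $2p_a(W)-2+\lambda=\deg\omega_Z|_W<0$, so $W\cap Z'$ is
one reduced point $z$. By the second, the maximal ideal $\mathfrak m$ of
$\cO_{Z',z}$ is a dualizing module, so $End(\mathfrak m)=\cO_{Z',z}$. For a
one-dimensional Cohen--Macaulay local ring, this equality forces regularity. Hence
$Z$ is generically reduced along a component of $Z'$ meeting $W$, contrary to the
choice of $W$.

If $-K_Y\cdot l=1$, then $-2\leq\deg\omega_Z=-A\cdot Z-\deg(Z/l)$. So the flat
morphism $Z\to l$ has degree one, and $f$ is \'etale along $Z$.

\medskip

Suppose now that $Y$ has Picard number one and index two, and is covered by lines,
that is, by smooth rational curves with $H\cdot l=1$. This holds for all $V_d$. A
general line $l$ has trivial normal bundle and avoids any given subset of
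codimension two. Its inverse image is smooth with trivial normal bundle, so it is
a disjoint union of rational curves of $A$-degree two. We denote their number by
$N$. Since $R\sim2L-A$, we have
\begin{equation}\label{num}
A\cdot L^{\dim Y-1}=2dN,\qquad L^{\dim Y}=d\delta,\qquad f_*R\sim2(\delta-N)H.
\end{equation}
In particular $\delta>N$ if $\delta>1$.

\medskip

{\bf Lemma 1.2} {\it If $Y=V_d$, $N=1$ and $\delta>1$, then $f$ is a double
covering branched along a smooth anticanonical divisor.}

\medskip

{\it Proof:} By (\ref{num}) it suffices to exclude $\delta\geq3$. In that case
the Hodge index theorem gives
$$A^2L\leq\frac{(AL^2)^2}{L^3}\leq\frac{4d}{3},\qquad
A^3\leq\frac{(A^2L)^2}{AL^2}\leq\frac{\lfloor4d/3\rfloor^2}{2d}<4.$$
So $X$ is a sextic double solid and $L=mA$. Then (\ref{num}) gives $d=m^2$ and
$\delta=2m$, whence $m=2$ and $d=4$. All sections of $2A$ come from $\p^3$, so
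$\p^3$ maps onto $V_4$. This is impossible, as $b_3(V_4)\neq0$.

\bigskip

{\bf 2. A monodromy argument}

\medskip

In this section $Y$ is a Fano manifold of any dimension, of Picard number one and
index two, with $H$ very ample. We assume that the Hilbert scheme $T$ of lines is
smooth and irreducible of dimension $\dim Y-1$. Let $\pi:\cL\to T$ be the
universal line, and suppose that the evaluation $u:\cL\to Y$ has degree $n\geq2$.
We call $u$ {\it simply branched} if the local monodromy around each component of
its branch divisor $D$ is a transposition.

\medskip

{\bf Proposition 2.1} {\it If $u$ is simply branched and $D\sim sH$ with
$s\geq2n$, then $N=1$.}

\medskip

{\it Proof:} Choose a Zariski open set $Y^0$ over which $f$ and $u$ are finite and
\'etale, and such that all lines meeting $Y^0$ have smooth inverse image. Let
$y\in Y^0$ be general, and let $l_1,\dots,l_n$ be the lines through $y$. Since $Y$
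is simply connected, $\pi_1(Y^0,y)$ is generated by the conjugates of small loops
around divisors. Its action on the $l_i$ is therefore transitive and generated by
transpositions, so it acts as the full symmetric group.

For $x\in f^{-1}(y)$, let $F_i(x)$ be the set of points of $f^{-1}(y)$ lying on
the same connected component of $f^{-1}(l_i)$ as $x$. Write $i\sim_xj$ if
$F_i(x)=F_j(x)$. These definitions are compatible with the action of
$\pi_1(Y^0,y)$, which is transitive on $f^{-1}(y)$.

1) Suppose that $\sim_x$ has a single class, for one and hence for every $x$. Then
the sets $F_1(x)$ form an invariant partition of $f^{-1}(y)$ into $N$ blocks. A
loop contained in $l_1$ preserves each block. But $l_1$ meets every divisor in
$Y\setminus Y^0$ transversally, so such loops generate $\pi_1(Y^0,y)$ as a normal
subgroup. The action on the set of blocks is thus trivial and transitive, and
$N=1$.

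2) Take $y$ close to a general point $y_0$ of a component of $D$. Let $\gamma$ be
a small loop around this component, exchanging $l_i$ and $l_j$. We claim that
$i\sim_xj$ whenever $\gamma$ fixes $x$. Indeed, as $y$ tends to $y_0$, the lines
$l_i$, $l_j$ tend to the same line $l$, and $x$ tends to a point $x_0$ where $f$
is \'etale. By Lemma 1.1, the connected component $Z$ of $f^{-1}(l)$ through $x_0$
is reduced, so $h^0(\cO_Z)=1$. Let $U$ be a small neighbourhood of $Z$. For lines
$l'$ near $l$, the curves $U\cap f^{-1}(l')$ form a proper flat family, so they are
connected by semicontinuity. Hence $F_i(x)=U\cap f^{-1}(y)=F_j(x)$.

3) Suppose that $\sim_x$ has at least two classes. Then, for each $x$, at least
$n-1$ of the $\binom n2$ pairs are inequivalent. The group is transitive on pairs,
so any given pair is inequivalent for at least $2\delta/n$ points $x$. By 2),
$\gamma$ moves all these points. Hence every component of $D$ has multiplicity at
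least $\delta/n$ in $f_*R$. By (\ref{num}), this gives
$2(\delta-N)\geq s\delta/n\geq2\delta$, a contradiction.

\medskip

{\bf Lemma 2.2} {\it Suppose in addition that $Y\subset\p^M$ is a complete
intersection of degrees $d_i\geq2$, with $\dim Y\geq3$. Let $R_u$ be the
ramification divisor of $u$. Then $n=\prod d_i!$ and $u_*R_u\sim sH$, where
$$s=n\Big(\sum_i\binom{d_i}{2}-1\Big)\sum_i\sum_{j=1}^{d_i}\frac{d_i-j}{j}\ \geq\ 2n.$$}

{\it Proof:} We have $\sum d_i=M-1$. Let $\sigma_1$ be the Pl\"ucker class. By
adjunction $K_T=(\sum\binom{d_i}2-2)\sigma_1$. Since $K_{\cL/T}=\sigma_1-2H$, we
get $R_u\sim(\sum\binom{d_i}2-1)\sigma_1$.

Consider the $\p^{M-1}$-bundle over $Y$ of pairs $(y,l)$, where $l$ is a line of
$\p^M$ through $y$. Put $\xi=\sigma_1-H$. The classes $\xi^{M-1}$ and $\xi^M$ push
forward to $1$ and $-H$, and $\cL$ has class
$\prod_i\prod_{j=1}^{d_i}(j\xi+(d_i-j)H)$. Hence $n=\prod d_i!$ and
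$u_*\sigma_1=n\sum_{i,j}\frac{d_i-j}{j}\,H$. Finally, both $\sum\binom{d_i}2$ and
the double sum are at least $\sum(d_i-1)=\dim Y-1\geq2$.

\medskip

{\bf Corollary 2.3} {\it If $Y=V_3$ or $Y=V_4$, then $N=1$.}

\medskip

{\it Proof:} The surface $T$ is smooth and irreducible (\cite{KPS}, Theorem
1.1.1), and $D$ is the surface covered by the lines with normal bundle
$\cO(1)\oplus\cO(-1)$. It remains to see that $u$ is simply branched, that is,
that $u_*R_u=D$.

For $V_4$, Lemma 2.2 gives $u_*R_u\sim8H$, and $D$ is a reduced surface in $|8H|$
(\cite{GH}, Chapter 6; see also \cite{A2}, Section 4).

For any smooth cubic, the determinantal curve $\Gamma\in|2\sigma_1|$ of these
lines is reduced (\cite{BB}, Theorem 1.1 and the consequence drawn from it). Hence
$R_u=\pi^*\Gamma$. A surface with two lines through its general point is a plane
or a quadric, and $Y$ contains neither. So $R_u$ maps birationally onto $D$.

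\bigskip

{\bf 3. The geometry of $V_5$ and of the Mukai--Umemura threefold}

\medskip

Let $G=PGL_2(\C)$. By \cite{MU}, the threefold $V_5$ and the Mukai--Umemura
threefold (of index one and genus 12) are the closures of the $G$-orbits of the
binary forms
$$xy(x^4-y^4)\qquad\hbox{and}\qquad xy(x^{10}+11x^5y^5-y^{10}).$$
The stabilizers are the octahedral and the icosahedral group. In this section $Y$
is one of these two threefolds, and we put $r=2$ and $r=5$ respectively.

The complement of the open orbit is the tangent surface $D\in|-K_Y|$ of a rational
normal curve $B$, and $D\setminus B$ is an orbit. Near a point of $B$ there are
coordinates $(a,b,t)$ in which $D$ is given by $4a^3+27b^2=0$. The normalization
$\p^1\times\p^1\to D$ is bijective, and $H$ has bidegree $(1,5)$, resp. $(1,11)$,
on it. So the only irreducible curves of degree at most two on $D$ are the tangent
lines of $B$, and these are pairwise disjoint.

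Let $c$ be the closure of the orbit of our form under the diagonal torus. It is a
line, resp. a conic, with trivial normal bundle, and it meets $D$ transversally at
two points outside $B$. Let $T$ be the normalized closure of $G\cdot[c]$ in the
Chow variety. Let $\cL$ be the normalized universal family, with projections
$\pi:\cL\to T$ and $u:\cL\to Y$. For $V_5$ this is the family of all lines.

\medskip

{\bf Lemma 3.1} {\it The morphism $u$ is finite of degree $r+1$ and \'etale over
$Y\setminus D$. There are two prime divisors over $D$, both birational to it. One
is unramified, and the other, $E$, has ramification index $r$. Moreover
$E=\pi^{-1}(\Gamma)$ for a curve $\Gamma\subset T$, and $u$ maps each fibre of
$E\to\Gamma$ onto a tangent line of $B$.}

\medskip

{\it Proof:} The translates of $c$ through a point of the open orbit correspond to
the three axes of order four of the octahedron, resp. the six axes of order five
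of the icosahedron. A small loop in $c$ around $D$ acts on them by a rotation about
one axis, which permutes the other $r$ cyclically. This gives the two divisors. The
unramified one is the closure of the set of pairs $(gc,y)$ with $y\in gc\cap D$.

The stabilizer of $c$ is the normalizer of the torus, so $G\cdot[c]$ is an affine
surface and its complement in $T$ is a curve $\Gamma$. The cycles of $\Gamma$
sweep out an invariant surface, so they lie in $D$. Being connected, each is
supported on one tangent line. Thus $\pi^{-1}(\Gamma)$ is the second divisor, and
all fibres of $u$ are finite.

\medskip

For $Y=V_5$, we define $\tV$ as the normalization of $Y$ in the Galois closure of
$u$. Only one line passes through a point of $B$ (\cite{FN}). So near such a point
$u$ is the unique connected simply branched triple covering with branch divisor
$D$, namely $x^3+ax+b=0$. Hence $\tV$ is locally $\{x_1+x_2+x_3=0\}\times\C$, and
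it is smooth. The inverse image of $E$ under the first of the three projections
$\tV\to\cL$ is given by $(x_1-x_2)(x_1-x_3)=0$.

The covering $\tV\to V_5$ has ramification index two over $D\sim2H$. So $-K_{\tV}$
is the pull-back of $H$, and $\tV$ is Fano of degree 30. Over $D$ there are three
divisors, the fixed loci of the three transpositions, each birational to $D$. Their
complement is $G/(\Z/2)^2$, so the Picard number is three.

We return to a finite morphism $f:X\to Y$. Let $l$ be a general tangent line of
$B$, let $Z=f^{-1}(l)$, and let $P$ be any point of $X$ over $l\cap B$. Each local
branch of the curve $Z$ at $P$ lies on exactly one local branch of the surface
$f^{-1}(D)$. Conversely, each branch of $f^{-1}(D)$ at $P$ contains a branch of
$Z$. For a branch $\beta$ of $Z$, let $e(\beta)$ be the ramification index of $f$
along the surface containing it.

\medskip

{\bf Lemma 3.2} {\it If a prime $e$ divides $e(\beta)$ for all branches $\beta$ of
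$Z$ at $P$, then $Z$ has at least three branches at $P$.}

\medskip

{\it Proof:} Near $P$, the function $4a^3+27b^2$ is an $e$-th power. So $f$ factors
through a finite surjective map of germs $(X,P)\to S_e\times\C$, where $S_e$ is the
surface singularity $z^e=4a^3+27b^2$. The inverse image of the singular line is a
curve, and its complement in a ball around $P$ is simply connected. Hence the local
fundamental group of $S_e$ is finite. It follows that $e=2$, $3$ or $5$, and that
$S_e$ is the quotient singularity $A_2$, $D_4$ or $E_8$ (\cite{Mi}).

Our map then lifts to a finite map onto the germ $\C^2\times\C$. In Klein's
parametrization of $S_e$, the function $z$ is a binary form with 3, 4 or 12
distinct linear factors. So $f^{-1}(D)$ has at least three branches at $P$, and so
has $Z$.

\medskip

{\bf Proposition 3.3} {\it If $f$ is ramified along every component of
$f^{-1}(D)$, then $Y=V_5$ and $f$ is the covering $\tV\to V_5$.}

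\medskip

{\it Proof:} Let $\cal C$ be the normalization of $X\times_Y\cL$, with projections
$q:{\cal C}\to X$ and $\psi:{\cal C}\to\cL$. Consider a component of $f^{-1}(D)$
with ramification index $e$. One of the $r+1$ sheets of $q$ over it lies outside
$\psi^{-1}(E)$ and is unramified. By Abhyankar's lemma, the other $r$ sheets are
unramified if $r|e$. If $r\nmid e$, they come together in a divisor along which $q$
has ramification index $r$ and $\psi$ has ramification index $e$.

Choose a general very ample curve $\Lambda\subset T$, and let $l$ be the tangent
line corresponding to a point of $\Lambda\cap\Gamma$. By Bertini's theorem,
$\Sigma=(\pi\psi)^{-1}(\Lambda)$ is a normal surface, possibly disconnected. Let
$\Sigma\to\Lambda'\to\Lambda$ be the Stein factorization. The general fibre of
$\Sigma\to\Lambda'$ is a smooth rational curve of $q^*A$-degree two. The first
higher direct image of $\cO_\Sigma$ injects into that of a resolution, so it
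vanishes. Thus every fibre $\Phi$ has $H^1(\cO_\Phi)=0$, and its components are
smooth. Since $q^*A$ is ample, there are two possibilities:

(a) $\Phi_{red}$ is smooth and irreducible;

(b) $\Phi$ is reduced, with two components $\Phi_1$, $\Phi_2$ meeting in a node.
Then $\Sigma$ is Gorenstein along $\Phi$, and
$K_\Sigma\cdot\Phi_i=-1=q^*K_X\cdot\Phi_i$.

\medskip

1) {\it All ramification indices over $D$ are divisible by $r$.} If not, we have
$r\nmid e(\beta_1)$ for some point $P$ and some branch $\beta_1$ of $Z$ at $P$.
Over $\beta_1$ there is a curve germ contained in the ramification divisor $R_q$.
Let $\widetilde P$ be its origin, and let $\Phi$ be the fibre through
$\widetilde P$.

The local degree of $q$ at $\widetilde P$ is at least $r\geq2$. Over any branch
$\beta$ of $Z$ at $P$, only one sheet lies outside $\psi^{-1}(E)$. So there is a
curve germ at $\widetilde P$ lying over $\beta$ and contained in $\psi^{-1}(E)$. By
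Lemma 3.1 it is contained in $\Phi$. Hence $Z$ has at most two branches at $P$.

Suppose that there is a second branch $\beta_2$. Then we are in case (b), with
$\Phi_i$ over $\beta_i$ and $\Phi_1\subset R_q$. The Hurwitz formula and (b) give
$R_q|_\Sigma\cdot\Phi_2=0$. As $\Phi_1$ meets $\Phi_2$, this forces
$\Phi_2\subset R_q$, so $r\nmid e(\beta_2)$. The multiplicity of $\Phi_i$ in the
fibre of $\Sigma\to\Lambda$ is therefore $e(\beta_i)$ times the multiplicity of $E$
in $\pi^*\Gamma$. Since $\Phi$ is reduced, it is also the ramification index of
$\Lambda'\to\Lambda$. Hence $e(\beta_1)=e(\beta_2)$.

Thus $Z$ has at most two branches at $P$, all with the same index, and this index
is at least two by hypothesis. This contradicts Lemma 3.2.

\medskip

2) {\it We have $r=2$.} By 1) and the purity of the branch locus, $q$ is \'etale.
So $\cal C$ consists of $r+1$ copies of $X$, and we get $r+1$ morphisms $X\to T$.
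Let $k$ be the number of branches of $Z$ at $P$. Each branch is contracted by $r$
of these morphisms. By (a) and (b), each morphism contracts at most two branches.
So $rk\leq2(r+1)$, while $k\geq3$ by Lemma 3.2. Therefore $r=2$ and $k=3$, and each
of the three fibres through $P$ is of type (b), with its node at $P$.

\medskip

3) The three morphisms $X\to\cL$ define a lifting $h:X\to\tV$ of $f$. Since $k=3$,
exactly one branch of $f^{-1}(D)$ at $P$ lies over each plane $x_i=x_j$. Write
$h^*(x_i-x_j)=w_{ij}^{\epsilon_{ij}}$ with $w_{ij}$ irreducible.

The part of $\Sigma$ in the first copy of $X$ is smooth by Bertini's theorem, and
$w_{12}w_{13}$ restricts on it to a reduced equation of the nodal fibre. So
$w_{12}$ and $w_{13}$ are part of a system of coordinates at $P$. Hence the function
$$w_{23}^{\epsilon_{23}}=w_{13}^{\epsilon_{13}}-w_{12}^{\epsilon_{12}}$$
has no multiple factor, and $\epsilon_{23}=1$. By symmetry, all $\epsilon_{ij}$
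equal one. As $P$ was arbitrary, $h$ is unramified along every component of
$f^{-1}(D)$.

The three curves of $\tV$ over $l$ map isomorphically onto $l$, so they have
anticanonical degree one. By Lemma 1.1, $h$ is \'etale along their inverse images.
The image in $V_5$ of the ramification divisor of $h$ is then disjoint from $l$, so
it is empty. Thus $h$ is \'etale, and therefore an isomorphism.

\medskip

{\bf Corollary 3.4} {\it If $Y=V_5$, then either $N=1$ or $f$ is the covering
$\tV\to V_5$.}

\medskip

{\it Proof:} By Proposition 3.3, we may assume that $f$ is \'etale at some point of
$Z$. The inverse image of a tangent line of $B$ under a surjective morphism from an
irreducible projective variety is connected (\cite{A2}, Corollary 1.2, deduced from
Debarre's theorem \cite{D}). So $Z$ is connected, and it is reduced by Lemma 1.1.
Thus $h^0(\cO_Z)=1$, and $N=1$ by semicontinuity.

\medskip

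{\bf Remark 3.5} The universal line $\cL$ of $V_5$ is called Fano in Remark 1.3 of
\cite{A2}, but its anticanonical class $2u^*H-E$ is not ample. Indeed, the curve
over $l$ in the unramified divisor lifts to the plane $x_2=x_3$, and there it meets
the other two planes once each. So its anticanonical degree is zero.

\bigskip

{\bf 4. Proof of the Theorem}

\medskip

We begin with the targets of small degree. Suppose that $kH$ is globally generated,
and choose a finite morphism $Y\to\p^3$ given by sections of $kH$. By \cite{ARV},
Lemma 1.1, a general section of $\Omega_{\p^3}(2)$ induces a section of
$\Omega_X(2kL)$ with isolated zeros. Its zero scheme contains the inverse image of
that of the induced section of $\Omega_Y(2kH)$. So
$c_3(\Omega_X(2kL))\geq\delta\,c_3(\Omega_Y(2kH))$, that is,
\begin{equation}\label{arv}
-\chi_{top}(X)+2k\,c_2(X)L-4k^2AL^2\ \geq\ \kappa\delta,
\end{equation}
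where $\kappa=-\chi_{top}(Y)+2k\,c_2(Y)H+4k^2K_YH^2$. For $V_1$ we take $k=2$ and
find $\kappa=54$. For $V_2$, and for the threefolds of index one and genus 2 and 3,
we take $k=1$ and find $\kappa=24$, $140$ and $88$.

If $X$ has Picard number one, index one and genus 2 or 3, write $L=mA$. For $k=1$
the inequality then gives
\begin{equation}\label{small}
\kappa\delta\leq100+48m-8m^2\leq172.
\end{equation}
For an arbitrary $X$ we need the following estimate.

\medskip

{\bf Lemma 4.1} {\it If $Y=V_d$, then
$c_2(X)L\leq(12-2d)\delta+(6d-12)N+12-A^2L$.}

\medskip

{\it Proof:} Let ${\cal E}=f_*\cO(K_X+L)$, and let $l$ be a general line. We have
$H^0({\cal E}|_l(-1))=H^0(f^{-1}(l),K_X)=0$ and $h^0({\cal E}|_l)=\delta-N$. So a
section of $\cal E$ which vanishes at one point of $l$ vanishes on $l$.

Consider the rational map from $Y$ to a Grassmannian which sends $y$ to the space of
sections vanishing at $y$. It is defined and constant along $l$. Since $Y$ has
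Picard number one, it is constant, so no nonzero section vanishes at a general
point. Therefore $h^0(K_X+L)\leq\delta-N$. On the other hand, Riemann--Roch and
Kodaira vanishing give
$$c_2(X)L=12\,(h^0(K_X+L)+1)-2L^3+3AL^2-A^2L,$$
and we conclude by (\ref{num}).

\medskip

{\bf Proposition 4.2} {\it If $Y=V_1$ or $Y=V_2$, then $N=1$. If $Y$ has index one
and genus 2 or 3, then $\delta=1$.}

\medskip

{\it Proof:} In the second case $b_3(X)\geq60$, so $X$ also has genus 2 or 3. Then
(\ref{small}) gives $88\delta\leq172$.

In the first case suppose that $N\geq2$, so that $\delta\geq3$. For $V_1$,
inequality (\ref{arv}) and Lemma 4.1 give
$$154\leq14\delta+56N\leq48-\chi_{top}(X)\leq148,$$
which is false. For $V_2$, we have $(A^2L)^2\geq A^3\cdot AL^2\geq16$, and in the
same way
$$64\leq8\delta+16N+2A^2L\leq24-\chi_{top}(X).$$
So $X$ has Picard number one, index one and genus 2 or 3. Now $m^2A^3=4N\geq8$
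implies $m\geq2$ and $\delta=m^3A^3/2\geq8$. This contradicts (\ref{small}).

\medskip

Let now $Y$ be of index one and genus $g\geq4$. Then $H$ is very ample and the
Hilbert scheme of lines has pure dimension one (\cite{IP}, \S4.2). Let $D$ be the
reduced surface covered by the lines. We recall why {\it $D\sim H$ only if $Y$ is
the Mukai--Umemura threefold.}

Counted with the multiplicities of the Hilbert scheme, the surface of lines has a
class $sH$ which is constant in families. For $g=4,\dots,10,12$ one has
$s=30,16,10,7,5,4,3,2$ (\cite{Ma}; \cite{IP}, \S4.2). Only one line passes through
a general point of $D$. So if $D\sim H$, some component of the Hilbert scheme is
generically non-reduced. For $g\geq4$, the lines of such a component sweep out the
tangent surface of a curve (\cite{A3}, \S1.3). By \cite{IS}, only the
Mukai--Umemura threefold has such a surface as a hyperplane section.

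\medskip

{\bf Proposition 4.3} {\it Let $Y$ be of index one and genus $g\geq4$. If
$\delta>1$, then $f$ is ramified along every component of $f^{-1}(D)$.}

\medskip

{\it Proof:} We first show that $R\sim L-A$ is nef. An extremal ray negative on $R$
has its locus in $R$, and its curves $C$ satisfy $A\cdot C>L\cdot C\geq1$. By Mori's
classification \cite{Mo}, it contracts a plane $\Pi$ to a smooth point. Then
$A|_\Pi=\cO(2)$, so $L|_\Pi=\cO(1)$ and $H^2\cdot f_*\Pi=1$. This is impossible,
since $H^2\cdot f_*\Pi$ is a multiple of $2g-2$.

By the base point free theorem, a multiple of $R$ defines a contraction
$\phi:X\to X'$, and $\dim X'>0$ because $R\neq0$. Let $D_1$ be the sum of the
components of $f^{-1}(D)$ along which $f$ is unramified, and suppose that
$D_1\neq0$. By Lemma 1.1, a general point of any component of $D_1$ lies on a curve
disjoint from $R$. Such a curve is contracted, so $\dim\phi(D_1)\leq1$.

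On the other hand, a contracted curve $C$ which is not contained in $R$ is disjoint
from $R$. As $f^*D-D_1$ is supported on $R$, we get
$$D_1\cdot C=f^*D\cdot C>0.$$

If $\dim X'=3$, then over $X'\setminus\phi(R)$ the divisor $D_1$ is nonzero,
effective, exceptional and relatively nef. This contradicts the negativity lemma
(\cite{KM}, Lemma 3.39).

If $\dim X'=2$, a general fibre $C$ is disjoint from $D_1$, contrary to
$D_1\cdot C>0$.

If $\dim X'=1$, a general fibre $S$ is a del Pezzo surface along which $f$ is
\'etale. Then $c_2(Y)\cdot f_*S=c_2(X)\cdot S=\chi_{top}(S)\leq11$. This contradicts
$c_2(Y)\cdot H=24$.

\medskip

{\it Proof of the Theorem:} Suppose that $Y$ has index one. By Proposition 4.2, its
genus is at least four. Proposition 4.3 then gives $R\geq\frac12f^*D$. Since
$R\sim L-A$, intersecting with $L^2$ shows that $D\sim H$. So $Y$ is the
Mukai--Umemura threefold and $D$ is the surface of Section 3. This contradicts
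Proposition 3.3.

Thus $Y=V_d$. By Proposition 4.2 and Corollaries 2.3 and 3.4, either $f$ is the
covering $\tV\to V_5$, or $N=1$. In the latter case, Lemma 1.2 gives (i).

\bigskip

{\bf 5. Concluding remarks}

\medskip

Proposition 2.1 holds in every dimension, and it has the following consequence.

\medskip

{\bf Theorem 5.1} {\it Let $Y\subset\p^M$ be a general complete intersection of
index two and dimension $\nu\geq7$. Every finite surjective morphism from a Fano
manifold onto $Y$ is an isomorphism or a double covering branched along a smooth
anticanonical divisor.}

\medskip

{\it Proof:} The scheme $T$ is smooth and irreducible of dimension $\nu-1$
(\cite{DM}). The lines through $y\in Y$ are cut out in $\p^{M-1}$ by the Taylor
components at $y$ of the equations of $Y$. As $Y$ varies, these are arbitrary forms
of the given degrees.

Among such systems of $M-1$ forms, those with a degenerate solution form an
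irreducible proper closed subset. One of them has exactly $n-1$ solutions: intersect
a smooth curve with a simply tangent hypersurface. So the systems with infinitely
many solutions, or with fewer than $n-1$, have codimension at least two. It follows
that $u$ is simply branched for general $Y$. By Lemma 2.2 and Proposition 2.1,
$N=1$.

Apply the Hodge index theorem on the inverse image of a general three-dimensional
linear section of $Y$. With (\ref{num}), it gives
$$0<A^3L^{\nu-3}\leq\frac{(AL^{\nu-1})^3}{(L^\nu)^2}=\frac{8d}{\delta^2}.$$
By the Lefschetz theorem $H^6(Y,\Z)=\Z H^3$, so
$A^3L^{\nu-3}=f_*(A^3)\cdot H^{\nu-3}$ is a multiple of $d$. Hence $\delta\leq2$, and
(\ref{num}) gives the class of the branch divisor.

\medskip

The same proof gives $N=1$ in dimensions four to six, but we have not completed the
last step there.

Finally, the two targets excluded from the main Theorem do behave differently. Every
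threefold has finite morphisms of arbitrarily large degree onto $\p^3$. For the
quadric $Q$, consider the map
$$(x_0^2:x_0x_1:x_1^2:x_2^2:x_2x_3:x_3^2:x_4^2:x_4x_5:x_5^2).$$
It sends $\p^5$ into the smooth quadric $Q^7\subset\p^8$ defined by the sum of the
three obvious relations. For a line $\lambda\subset Q^7$, the section
$Q^7\cap\lambda^\perp$ is a cone over $Q$ with vertex $\lambda$. By Kleiman's
transversality theorem, a general $\lambda$ misses the image of $\p^5$, and the
inverse image of this cone is a smooth intersection of two quadrics. Projection from
$\lambda$ gives a morphism $V_4\to Q$ of degree 16, under which $\cO(1)$ pulls back
to $\cO(2)$. We have not obtained a classification of the Fano coverings of $Q$.

\end{document}
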